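\documentclass[11pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{mt*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand\g{{\mathfrak g}}
\newcommand\h{{\mathfrak h}}
\newcommand\s{{\mathfrak s}}
\newcommand\z{{\mathfrak z}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fc{{\mathfrak c}}
\newcommand\aff{\mathfrak{aff}}
\newcommand\D{{\mathcal D}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\ad{{\rm ad}}
\newcommand\Span{{\rm Span}}

\begin{document}
\title[Sasakian Lie algebras of dimension $5$]{A short proof of the classification of $5$-dimensional Sasakian Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Andrada, Fino and Vezzoni on Sasakian Lie algebras of dimension $5$. When the center is trivial, the Reeb vector rotates two planes. Together with the slower plane it spans a subalgebra, which is forced to act on the faster plane by complex scalars, and the three possible Lie algebras are read off from this action. We also derive the explicit list in the case of non-trivial center. No classification of contact or K\"ahler Lie algebras is used.
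\end{abstract}

\maketitle

\section{Introduction}

Sasakian geometry plays in odd dimensions the role that K\"ahler geometry plays in even ones. A left-invariant Sasakian structure on a Lie group is determined by linear data on the Lie algebra, so one may ask which Lie algebras of a given dimension carry such data. In dimension $5$ the answer was found by Andrada, Fino and Vezzoni \cite{AFV}. Below, $\aff(\R)$ is the non-abelian Lie algebra of dimension $2$ and $\h_3$ is the Heisenberg Lie algebra of dimension $3$.

\begin{mt*}[\cite{AFV}]
Let $\g$ be a Sasakian Lie algebra of dimension $5$, with center $\z(\g)$.
\begin{itemize}
\item If $\z(\g)\neq0$, then $\dim\z(\g)=1$, the Sasakian structure induces a K\"ahler structure on $\g/\z(\g)$, and $\g$ is solvable.
\item If $\z(\g)=0$, then $\g$ is isomorphic to $\mathfrak{sl}(2,\R)\times\aff(\R)$, to $\mathfrak{su}(2)\times\aff(\R)$, or to the solvable, non-unimodular Lie algebra $\g_0\cong\R^2\ltimes\h_3$ defined by
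\begin{equation}\label{g0}
\begin{array}{lll}
[e_1,e_3]=e_3,\quad & [e_1,e_4]=\frac12 e_4,\quad & [e_1,e_5]=\frac12 e_5,\\[2pt]
{}[e_2,e_4]=e_5, & [e_2,e_5]=-e_4, & [e_4,e_5]=-e_3.
\end{array}
\end{equation}
\end{itemize}
\end{mt*}

Most of the work lies in the second item. In \cite{AFV} the case $[\g,\g]=\g$ is excluded by means of Diatta's classification of contact Lie algebras \cite{Diatta}. In the remaining case, structure equations with twelve unknown constants lead to two quadratic systems, whose eight families of solutions are then identified. The first item is accompanied in \cite{AFV} by an explicit list, deduced from Ovando's classification of $4$-dimensional K\"ahler Lie algebras \cite{Ovando}.

More structural results have appeared since. For Sasakian Lie algebras of any dimension with trivial center and Reeb vector $\xi$, Andrada, Chiossi and N\'u\~nez Sullca \cite{ACN} treat two extreme cases. If $\ad_\xi$ has rank $2$, they describe $\g$ by an exact K\"ahler Lie algebra and some compatible data \cite[Theorem 4.3]{ACN}. If $\ker\ad_\xi=\R\xi$, they show that $\dim\g=3$ \cite[Proposition 8.1]{ACN}. Garrone \cite{Garrone} extends the latter result through the Jordan decomposition of $\ad_\xi$, and classifies the $5$-dimensional contact Lie algebras with trivial center such that $\g=\ker\ad_\xi\oplus{\rm Im}\,\ad_\xi$. The K-contact Lie algebras of dimension $5$ had been classified by Calvaruso and Fino \cite{CF}.

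The purpose of this paper is to prove the Main Theorem directly. The operator $\ad_\xi$ rotates two planes $U$ and $V$, with speeds $a$ and $b$. The main observation is that, if we order them so that $|a|\le|b|$, then $\R\xi\oplus U$ is always a subalgebra acting on the quotient plane by complex scalars, simply because $a^2\neq4b^2$. This one fact forces $a=0$ and also produces a basis in which only one scalar and one bracket remain to be found. So we need no separate theorem for the case of maximal rank, no auxiliary K\"ahler Lie algebra when the center is trivial, and no system of equations.

The proof of the Main Theorem is complete at the end of Section \ref{five}. In Section \ref{list} we also derive the explicit list of \cite{AFV}, without using \cite{Ovando}. Beyond linear algebra we rely only on textbook facts \cite{Knapp}: Lie's theorem, the Levi decomposition, and the fact that a non-zero semisimple Lie algebra of dimension at most $4$ has dimension $3$. None of them is needed when the center is trivial.

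Several ingredients are due to others, and we reprove them where they are used. Section \ref{general} comes from \cite{AFV}, and the solvability of $4$-dimensional symplectic Lie algebras is due to Chu \cite{Chu}. Under the hypothesis that $\ad_\xi$ has rank $2$, the action by complex scalars and the relations \eqref{jacobi} appear in \cite[\S4]{ACN}, and the device of making this action real by subtracting multiples of $\xi$ is used by Andrada and N\'u\~nez Sullca \cite{AN}. Splitting a K\"ahler Lie algebra along a $1$-dimensional ideal, as in Section \ref{list}, is a classical method for homogeneous K\"ahler manifolds \cite{PS,VG}.

\section{Preliminaries}

All Lie algebras are real and finite-dimensional, and ${\rm d}\beta(X,Y)=-\beta([X,Y])$ for a $1$-form $\beta$.

\begin{definition}
A Lie algebra $\g$ is \emph{Sasakian} when it is endowed with $\Phi\in{\rm End}(\g)$, $\alpha\in\g^*$, a \emph{Reeb vector} $\xi\in\g$ and an inner product $g$ satisfying
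\begin{gather*}
\alpha(\xi)=1,\qquad \Phi^2=-{\rm I}+\xi\otimes\alpha,\qquad g(\Phi X,\Phi Y)=g(X,Y)-\alpha(X)\alpha(Y),\\
{\rm d}\alpha(X,Y)=2g(X,\Phi Y),\qquad N_\Phi=-{\rm d}\alpha\otimes\xi,
\end{gather*}
where $N_\Phi(X,Y)=\Phi^2[X,Y]+[\Phi X,\Phi Y]-\Phi[\Phi X,Y]-\Phi[X,\Phi Y]$.
\end{definition}

Put $\D=\ker\alpha$. The map $\Phi$ preserves $\ker\Phi^2=\R\xi$ and ${\rm Im}\,\Phi^2=\D$. Hence $\Phi\xi=0$, and $J=\Phi|_\D$ is an orthogonal complex structure. We shall work with the $2$-form
$$
\sigma(X,Y)=\alpha([X,Y])=-2g(X,\Phi Y),
$$
whose kernel is $\R\xi$. Lengths in $\D$ are measured with $\sigma(\cdot\,,J\,\cdot)=2g$, so that $\sigma(X,JX)=1$ for a unit vector $X$. Applying $\alpha$ to the Jacobi identity shows that $\sigma$ is closed:
\begin{equation}\label{closed}
\sigma([X,Y],Z)+\sigma(Y,[X,Z])=\sigma(X,[Y,Z]).
\end{equation}

A \emph{K\"ahler structure} on a Lie algebra consists of an endomorphism $J$ with $J^2=-{\rm I}$ and $N_J=0$, and a closed $2$-form $\sigma$ such that $\sigma(\cdot\,,J\,\cdot)$ is an inner product.

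\section{Sasakian Lie algebras}\label{general}

The two facts in this section hold for a Sasakian Lie algebra $\g$ of any dimension.

\begin{prop}\label{center}
If $\z(\g)\neq0$, then $\z(\g)=\R\xi$, and $(J,\sigma)$ is a K\"ahler structure on $\g/\z(\g)\cong\D$.
\end{prop}

\begin{proof}
A central vector lies in $\ker\sigma=\R\xi$. The form $\sigma$ descends to the quotient and is closed by \eqref{closed}. Read modulo $\xi$, the equation $N_\Phi=-{\rm d}\alpha\otimes\xi$ becomes $N_J=0$.
\end{proof}

\begin{prop}\label{skew}
The operator $\ad_\xi$ restricts to a skew-Hermitian endomorphism of $(\D,J)$.
\end{prop}

\begin{proof}
It preserves $\D$ because $\alpha([\xi,X])=\sigma(\xi,X)=0$. For $X\in\D$ we have $0=N_\Phi(\xi,X)=-[\xi,X]-J[\xi,JX]$, so it commutes with $J$. By \eqref{closed} with $X=\xi$ it is skew with respect to $\sigma$, and hence also with respect to $\sigma(\cdot\,,J\,\cdot)$.
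\end{proof}

\section{$5$-dimensional Sasakian Lie algebras}\label{five}

From now on $\g$ is a Sasakian Lie algebra of dimension $5$.

\subsection{Non-trivial center}

The first item of the Main Theorem follows from Proposition \ref{center} and the next statement.

\begin{prop}\label{solvable}
If $\z(\g)\neq0$, then $\g$ is solvable.
\end{prop}

\begin{proof}
Otherwise the $4$-dimensional Lie algebra $\g/\z(\g)$ has a Levi factor $\mathfrak l$ of dimension $3$, and its radical is a line $\R X$. Since $\mathfrak l=[\mathfrak l,\mathfrak l]$, it acts trivially on this line. Then \eqref{closed} gives $\sigma(X,\mathfrak l)=\sigma(X,[\mathfrak l,\mathfrak l])=0$, which is impossible because $\sigma$ is non-degenerate on $\g/\z(\g)$.
\end{proof}

\subsection{Trivial center}

\begin{theorem}\label{trivial}
If $\z(\g)=0$, then $\g$ is isomorphic to $\mathfrak{sl}(2,\R)\times\aff(\R)$, $\mathfrak{su}(2)\times\aff(\R)$ or $\g_0$.
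\end{theorem}

\begin{proof}
Here $\ad_\xi\neq0$. By Proposition \ref{skew}, $\D$ is the orthogonal sum of two $J$-invariant planes $U$ and $V$ with
$$
\ad_\xi|_U=aJ,\qquad \ad_\xi|_V=bJ,\qquad |a|\le|b|,\quad b\neq0 .
$$
Put $\s=\R\xi\oplus U$. Then $\ker\ad_\xi$ equals $\s$ if $a=0$, and $\R\xi$ otherwise. Choose unit vectors $x\in U$ and $u\in V$, and set
$$
v=Ju,\qquad w=[x,Jx],\qquad z=[u,v],
$$
so that $\alpha(w)=\alpha(z)=1$. The derivation $\ad_\xi$ is traceless on $U$ and on $V$, so it kills $w$ and $z$. Thus $w,z\in\s$, and in particular $\s$ is a subalgebra.

\smallskip
\emph{The action of $\s$.} Let $\rho$ be the representation of $\s$ on $\g/\s\cong V$ induced by the bracket. We have $\rho(\xi)=bJ$. For $X\in U$ write $\rho(X)=L+M$, where $L$ commutes and $M$ anticommutes with $J$. Applying $\rho$ to $[\xi,[\xi,X]]=-a^2X$ gives
$$
-4b^2M=-a^2(L+M).
$$
Since $a^2\neq4b^2$, the anticommuting parts yield $M=0$. So $\s$ acts on the complex line $V$ by complex scalars. These commute, whence $\rho(w)=0$. As $w\ne0$ and $\rho(\xi)\neq0$, the vector $w\in\ker\ad_\xi$ is not in $\R\xi$. Therefore $a=0$.

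It follows that $\s$ centralizes $\xi$. Hence it preserves ${\rm Im}\,\ad_\xi=V$, so that $\rho(X)=\ad_X|_V$, and its own bracket is
\begin{equation}\label{s}
[X,Y]=\sigma(X,Y)\,w,\qquad X,Y\in\s .
\end{equation}
The kernel of $\sigma|_\s$ is $\R\xi$, so there is $t\in\s$ with $\sigma(t,w)=1$, and $\{\xi,t,w\}$ is a basis of $\s$. Subtracting from $t$ a multiple of $\xi$, we make $\rho(t)$ a real scalar $r$. Thus
$$
[\xi,\s]=0,\quad [t,w]=w,\quad \ad_\xi|_V=bJ,\quad \ad_t|_V=r\,{\rm I},\quad \ad_w|_V=0 .
$$

\emph{The values of $r$ and $z$.} Applying the derivations $\ad_w$ and $\ad_t$ to $z=[u,v]$, we find
\begin{equation}\label{jacobi}
[w,z]=0,\qquad [t,z]=2rz .
\end{equation}

If $r=0$, then $z$ is central in $\s$, so $z\in\ker(\sigma|_\s)=\R\xi$, and $\alpha(z)=1$ gives $z=\xi$. Then $\g$ is the direct product of $\Span\{t,w\}\cong\aff(\R)$ and $\Span\{\xi,u,v\}$, where
$$
[\xi,u]=bv,\qquad [v,\xi]=bu,\qquad [u,v]=\xi .
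$$
The second factor is $\mathfrak{su}(2)$ for $b>0$ and $\mathfrak{sl}(2,\R)$ for $b<0$.

If $r\neq0$, then $z\in[\s,\s]=\R w$ by \eqref{jacobi} and \eqref{s}. Since $\alpha(z)=\alpha(w)=1$, we get $z=w$, and then $r=\frac12$. In the basis $(e_1,\dots,e_5)=(t,\xi/b,-w,u,v)$ the brackets are exactly \eqref{g0}.
\end{proof}

By \eqref{g0}, $\g_0$ is the semidirect product of $\Span\{e_1,e_2\}\cong\R^2$ and $\Span\{e_3,e_4,e_5\}\cong\h_3$, and ${\rm tr}\,\ad_{e_1}=2$. So it is solvable and not unimodular, and the Main Theorem is proved.

\begin{rem}
The condition on $N_\Phi$ entered the proof of Theorem \ref{trivial} only through $\ad_\xi\Phi=\Phi\,\ad_\xi$. The same proof therefore applies to K-contact Lie algebras (compare \cite{CF,Garrone}).
\end{rem}

\begin{rem}
All three Lie algebras are Sasakian. In the basis $\{\xi,t,w,u,v\}$, let $\alpha$ be $1$ on $\xi,w$ and $0$ on $t,u,v$. Put $\Phi\xi=0$, $Jt=w-\xi$, $Ju=v$ and $g=\frac12\sigma(\cdot\,,\Phi\,\cdot)+\alpha\otimes\alpha$. The condition on $N_\Phi$ is automatic on pairs $(X,JX)$. It holds on the remaining pairs of vectors from $\{\xi,t,Jt,u,v\}$ because $\s$ centralizes $\xi$ and acts complex linearly on $V$.
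\end{rem}

\section{Structure equations in the case of non-trivial center}\label{list}

We now recover the list that accompanies the first item of the Main Theorem in \cite{AFV}. A Lie algebra is written as $({\rm d}e^1,\dots,{\rm d}e^5)$, with $e^{ij}=e^i\wedge e^j$.

\begin{theorem}\label{withcenter}
If $\z(\g)\neq0$, then $\g$ is isomorphic to one of the following, where $\delta>0$:
$$
\begin{aligned}
\g_1&=(0,\,0,\,0,\,0,\,e^{12}+e^{34}),\\
\g_2&=(0,\,-e^{12},\,0,\,0,\,e^{12}+e^{34}),\\
\g_3&=(0,\,-e^{13},\,e^{12},\,0,\,e^{14}+e^{23}),\\
\g_4&=(0,\,-e^{12},\,0,\,-e^{34},\,e^{12}+e^{34}),\\
\g_5&=(\tfrac12e^{14},\,\tfrac12e^{24},\,-e^{12}+e^{34},\,0,\,e^{12}-e^{34}),\\
\g_6&=(2e^{14},\,-e^{24},\,-e^{12}+e^{34},\,0,\,e^{23}),\\
\g_7^\delta&=(\tfrac\delta2e^{14}+e^{24},\,-e^{14}+\tfrac\delta2e^{24},\,-e^{12}+\delta e^{34},\,0,\,e^{12}-\delta e^{34}),\\
\g_8^\delta&=(e^{14},\,\delta e^{34},\,-\delta e^{24},\,0,\,e^{14}+e^{23}).
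\end{aligned}
$$
\end{theorem}

We first describe the solvable K\"ahler Lie algebra $\h=\g/\z(\g)$. The notation is independent of that of Section \ref{five}.

\begin{prop}\label{line}
The Lie algebra $\h$ has an ideal of dimension $1$.
\end{prop}

\begin{proof}
Suppose not. By Lie's theorem $\h$ has a common eigenvector in $\h\otimes\C$. Its real and imaginary parts span an ideal $\fa\cong\C$ on which $\h$ acts by complex scalars, through a homomorphism $\chi\colon\h\to\C$. As no line is an ideal, $\chi\neq0$ and $[\fa,\fa]=0$.

The ideal $\fa$ has a complementary subalgebra $\fc$. If $\sigma|_\fa\neq0$, take the $\sigma$-orthogonal of $\fa$, which is a subalgebra by \eqref{closed}. If $\sigma|_\fa=0$, take $J\fa$, which is a subalgebra because $N_J=0$. The kernel of $\chi|_\fc$ is an ideal of $\h$ of dimension at most $1$, so it vanishes. Hence $\fc$ is abelian and has a basis $\{p,q\}$ with $\chi(p)=1$ and $\chi(q)=i$.

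For $X=p$ and $Y,Z\in\fa$, equation \eqref{closed} reads $2\sigma(Y,Z)=0$. Thus $\fc=J\fa$, and $Jp,Jq\in\fa$. Now $N_J(p,q)=0$ says that $[p,Jq]=[q,Jp]$, that is, $Jq=i\cdot Jp$. So $[Jq,p]=-Jq$ and $[Jq,q]=Jp$, and \eqref{closed} for $(Jq,p,q)$ becomes $\sigma(q,Jq)+\sigma(p,Jp)=0$. But both terms are positive.
\end{proof}

\begin{prop}\label{kahler}
There is an orthonormal basis $\{t,\,w=Jt,\,u,\,v=Ju\}$ of $\h$ in which the brackets take one of the following forms, those not listed being zero:
\begin{enumerate}
\item[(A)] $[t,w]=aw$, \ $[u,v]=kv$;
\item[(B)] $[t,w]=aw$, \ $[t,u]=\frac c2u+\theta v$, \ $[t,v]=-\theta u+\frac c2v$, \ $[u,v]=cw$, where $c\in\{0,a\}$ and $(c,\theta)\neq(0,0)$;
\item[(C)] $[t,u]=lt$, \ $[t,v]=2lw$, \ $[u,v]=2lv$, \ $[u,w]=lw$, where $l\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $w$ be a unit vector spanning an ideal. Then $[X,w]=\lambda(X)w$, where $\lambda\in\h^*$ vanishes on $w$ and on $[\h,\h]$. Put $t=-Jw$ and $V=\{t,w\}^\perp$. Choose a unit vector $v\in V\cap\ker\lambda$, and set $u=-Jv$, $a=\lambda(t)$, $l=\lambda(u)$.

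Equation \eqref{closed} with $X=w$ determines the $t$-component of every bracket. It gives
$$
[t,Y]=\lambda(Y)t+\mu(Y)w+BY\quad(Y\in V),\qquad [u,v]=cw+y,
$$
for some $\mu\in V^*$, $B\in{\rm End}(V)$, $c\in\R$ and $y\in V$. The equation $N_J(t,Y)=0$ reads
$$
[t,Y]+J[t,JY]=-\lambda(Y)t-\lambda(JY)w,
$$
and amounts to $BJ=JB$, $\mu(u)=0$ and $\mu(v)=2l$. Equation \eqref{closed} for $(t,u,v)$ gives ${\rm tr}\,B=c$, so $B=\frac c2{\rm I}+\theta J$ with $\theta\in\R$. Finally, the Jacobi identity for $(t,u,v)$ is $[t,[u,v]]=l[t,v]+2l[u,w]+c[u,v]$, with components
\begin{equation}\label{three}
\lambda(y)=0,\qquad ac+\mu(y)=4l^2+c^2,\qquad By=lBv+cy .
\end{equation}

Suppose $l=0$, so that $c(a-c)=0$ and $By=cy$. If $B\neq0$, then $B-c\,{\rm I}=-\frac c2{\rm I}+\theta J$ is invertible, so $y=0$ and we have (B). If $B=0$, then $c=0$. Since $\lambda|_V=0$, we may then choose $v$ with $y\in\R v$, and we have (A).

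Suppose $l\neq0$, so that $y=kv$ for some $k$. From $\lambda([t,u])=\lambda([t,v])=0$ we get $c=-2a$ and $\theta=0$. Then \eqref{three} becomes $kl=2l^2+3a^2$ and $a(k+l)=0$. By the first equation $k$ and $l$ have the same sign. Hence $a=0$ and $k=2l$, which is (C).
\end{proof}

\begin{proof}[Proof of Theorem \ref{withcenter}]
Identify $\h$ with $\D$. The bracket of $\g$ is $[X,Y]_\h+\sigma(X,Y)\xi$, with $\xi$ central. It is therefore obtained from Proposition \ref{kahler} by adding $\xi$ to $[t,w]$ and to $[u,v]$.

In case (A), replace $(t,w)$ by $(t/a,aw)$ if $a\neq0$, and $(u,v)$ by $(u/k,kv)$ if $k\neq0$. After exchanging the two pairs if necessary, $(a,k)$ becomes $(0,0)$, $(1,0)$ or $(1,1)$. The basis $(t,w,u,v,-\xi)$ then gives $\g_1$, $\g_2$ or $\g_4$ respectively. In the other cases we use the following bases.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{case} & (e_1,\dots,e_5) & \g\\ \hline
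\text{(B)},\ c=a=0 & (t/\theta,\ v,\ u,\ -\theta w,\ \xi) & \g_3\\
\text{(B)},\ c=0,\ a\neq0 & (aw,\ v,\ u,\ t/a,\ \xi) & \g_8^\delta,\ \delta=\theta/a\\
\text{(B)},\ c=a\neq0,\ \theta=0 & (u,\ v,\ aw,\ t/a,\ -\xi) & \g_5\\
\text{(B)},\ c=a\neq0,\ \theta\neq0 & (u,\ v,\ aw,\ -t/\theta,\ -\xi) & \g_7^\delta,\ \delta=-a/\theta\\
\text{(C)} & (2lv+\xi,\ t,\ -4l^2w,\ u/l,\ 4l^2\xi) & \g_6
\end{array}
$$
Changing the signs of $e_2,e_3,e_4,e_5$ in $\g_7^\delta$, or of $e_1,e_3,e_5$ in $\g_8^\delta$, replaces $\delta$ by $-\delta$. So we may take $\delta>0$.
\end{proof}

\begin{rem}
The conditions imposed in the proof of Proposition \ref{kahler} exhaust the Jacobi identity, \eqref{closed} and $N_J=0$. Thus (A), (B) and (C) are K\"ahler, and every Lie algebra in Theorem \ref{withcenter} is Sasakian. No two of them are isomorphic. Indeed, for generic $X$ the operator $\ad_X$ has no non-zero eigenvalue in $\g_1$, one in $\g_2$, two imaginary ones in $\g_3$ and two real ones in $\g_4$. In $\g_5$, $\g_6$, $\g_7^\delta$ and $\g_8^\delta$ it has three, which up to a common real factor are $(2,1,1)$, $(2,1,-1)$, $(\delta,\frac\delta2\pm i)$ and $(1,\pm i\delta)$ respectively.
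\end{rem}

\end{document}
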